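\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\He}{He}
\newcommand{\wh}{\widehat}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
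\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Blaschke's theorem with restricted coefficients]{Blaschke's theorem for functions with restricted Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 30H10; Secondary: 30C15, 37A44, 42A55, 46E22.}
\keywords{Uniqueness sets; Hardy and Dirichlet-type spaces; Bohr sets; nilsystems.}

\begin{abstract}
Let $\calN\subseteq\Z_+$. We ask when the Blaschke condition describes the uniqueness sets of the subspace of $H^2$ spanned by $\{z^n:\,n\in\calN\}$, and answer this up to sets of Banach density zero. It is sufficient that $\calN$ contain a Bohr set, and it is necessary that $\calN$ contain a Bohr set apart from a set of Banach density zero. For uniformly recurrent sets, and almost surely for stationary ergodic random sets, the first condition is both necessary and sufficient. We also prove the Shapiro--Shields theorem with restricted coefficients, proposed by Miheisi and Seco, in all the spaces $\calD_\alpha$, $0\leq\alpha\leq1$, whenever $\calN$ contains a translate of the non-negative differences of a set of positive density.
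\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A subset $\Lambda$ of the unit disk $\D$ lies in the zero set of a non-zero function in the Hardy space $H^2$ exactly when
\begin{equation}\label{eq:B}
\sum_{\lambda\in\Lambda}(1-|\lambda|)<\infty.
\end{equation}
Miheisi and Seco \cite{MS} asked what becomes of such statements when the Taylor coefficients are confined to a set $\calN\subseteq\Z_+$. They call $(\Lambda,\calN)$ a \emph{uniqueness pair} for a space if no non-zero function in it has Taylor support in $\calN$ and vanishes on $\Lambda$. We call $\calN$ a \emph{Blaschke spectrum} if Blaschke's theorem survives the restriction, that is, if $(\Lambda,\calN)$ is a uniqueness pair for $H^2$ precisely when \eqref{eq:B} fails.

Sets containing an infinite arithmetic progression are Blaschke spectra \cite[Proposition 2.1]{MS}. At the other extreme, some sets, such as the primes, form uniqueness pairs with sequences approaching the circle at any prescribed speed \cite[Theorem 1.2]{MS}. Theorem 1.1 of \cite{MS} excludes the latter behaviour for sets containing long progressions with a fixed gap, but it concerns only sufficiently fast sequences. Our purpose is to find the arithmetic structure that governs the condition \eqref{eq:B} itself. It turns out to be almost periodicity.

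Almost periodic sets of frequencies are known to be special in sampling theory \cite{MM}; see \cite{BFLT} for recent work on universal completeness. Our problem is also related to prediction with missing observations \cite{OU,CW}. In particular, Chandgotia and Weiss \cite{CW} show that return-time sets predict all processes of zero entropy, and obtain necessary conditions from Riesz products. Both ideas have counterparts below.

\subsection{The setting: Dirichlet-type spaces and Bohr sets}

For $0\leq\alpha\leq1$, let $\calD_\alpha$ be the space of analytic functions on $\D$ normed by $\|f\|_\alpha^2=\sum_n(n+1)^\alpha|\wh f(n)|^2$, so that $\calD_0=H^2$. The functions with Taylor support in $\calN$ form a subspace with reproducing kernel
$$
k^\alpha_{\calN,\lambda}(z)=\sum_{n\in\calN}\frac{(\overline\lambda z)^n}{(n+1)^\alpha}.
$$
We omit the index $\calN$ when $\calN=\Z_+$. By a theorem of Shapiro and Shields \cite{SS}, $\Lambda$ is not a uniqueness set for $\calD_\alpha$ if $\sum_\Lambda\|k^\alpha_\lambda\|_\alpha^{-2}<\infty$; see \cite{BEK} for recent developments. It is suggested in \cite[Section 2.4]{MS} that
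\begin{equation}\label{eq:SS}
\sum_{\lambda\in\Lambda}\|k^\alpha_{\calN,\lambda}\|_\alpha^{-2}<\infty
\end{equation}
should play the same role for pairs.

A \emph{Bohr set} is a non-empty set of the form
$$
U=\{n\in\Z:\;n\theta\in O\},\qquad \theta\in\R^d/\Z^d,\quad O\subseteq\R^d/\Z^d\text{ open},\quad d\in\N.
$$
We write $U_+=U\cap\Z_+$. Bohr sets have bounded gaps, and residue classes are the simplest examples. The \emph{upper Banach density} of $A\subseteq\Z$ is
$$
d^*(A)=\lim_{l\to\infty}\,\max_{a\in\Z}\frac{|A\cap[a,a+l)|}{l}.
$$

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\calN\subseteq\Z_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U_+\subseteq\calN$ for some Bohr set $U$, then $\calN$ is a Blaschke spectrum.
\item If $\calN$ is a Blaschke spectrum, then $d^*(U_+\setminus\calN)=0$ for some Bohr set $U$.
\end{enumerate}
\end{theorem}

For instance, $\{\lfloor k\sqrt2\rfloor\}_{k\geq1}$ is a Blaschke spectrum, although it contains no infinite progression. The squarefree numbers, the integers with even binary digit sum, and almost every subset of $\Z_+$ are not Blaschke spectra (Section \ref{subsec:examples}).

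Neither implication in Theorem \ref{thm:main} can be reversed in general (Section \ref{subsec:necessity}). For statistically homogeneous sets, however, the two conditions coincide. We call $\calN$ \emph{uniformly recurrent} if every finite block occurring in the sequence $\one_\calN$ recurs with bounded gaps.

\begin{corollary}\label{cor:iff}
A uniformly recurrent set $\calN$ is a Blaschke spectrum if and only if $U_+\subseteq\calN$ for some Bohr set $U$. The same equivalence holds almost surely if $\one_\calN$ is a stationary ergodic random sequence.
\end{corollary}

Each half of Theorem \ref{thm:main} comes from a more precise result. The first is an explicit estimate, valid in every $\calD_\alpha$.

\begin{theorem}\label{thm:difference}
Let $0\leq\alpha\leq1$ and let $A\subseteq\Z$ have $d^*(A)=\delta>0$. If $\Lambda\subseteq\D\setminus\{0\}$ and $\sum_\Lambda\|k^\alpha_\lambda\|_\alpha^{-2}<\infty$, then there is $f\in\calD_\alpha$ vanishing on $\Lambda$ with $f(0)=1$, $\supp\wh f\subseteq A-A$, and
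\begin{equation}\label{eq:jensen}
\|f\|_\alpha^2\leq\prod_{\lambda\in\Lambda}\left(1-\|k^\alpha_\lambda\|_\alpha^{-2}\right)^{-1/\delta}.
\end{equation}
Consequently, if $\calN$ contains a translate of $(A-A)\cap\Z_+$, then no $\Lambda\subseteq\D$ satisfying \eqref{eq:SS} forms a uniqueness pair with $\calN$ for $\calD_\alpha$.
\end{theorem}

In $H^2$, \eqref{eq:jensen} reads $\|f\|_0\leq\prod|\lambda|^{-1/\delta}$. This is best possible, as one sees from $A=q\Z$ and $\Lambda\subseteq(0,1)$. The second result produces uniqueness sets.

\begin{theorem}\label{thm:converse}
Suppose that $d^*(U_+\setminus\calN)>0$ for every Bohr set $U$, and let $\calR\subseteq(0,1)$ have supremum $1$. Then there is a set $\Lambda$ satisfying \eqref{eq:B}, with all its moduli in $\calR$, on which no non-zero $f\in H^1$ with $\supp\wh f\subseteq\calN$ vanishes.
\end{theorem}

If such a set $\calN$ has positive upper density, we may take for $\calR$ the radii $1-1/l$ with $l\geq2$ and $|\calN\cap[0,l]|\geq cl$, for a small $c>0$. On these circles $\|k^0_{\calN,\lambda}\|_0^{-2}=O(1-|\lambda|)$, so $\Lambda$ satisfies \eqref{eq:SS}. Thus, in $H^2$ and for sets of positive upper density, the validity of the suggestion in \cite{MS} is governed by the same two conditions as in Theorem \ref{thm:main}. We also note that Theorems \ref{thm:difference} and \ref{thm:converse} together imply F\o lner's theorem \cite{Fo} that $A-A$ contains some $U_+$ up to a set of Banach density zero; see \cite{BGLL} for more on such almost Bohr sets.

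\subsection{Notation and conventions}

\begin{enumerate}[label=\arabic*., itemsep=3pt]
\item $\Z_+=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$, and $m$ is normalized Lebesgue measure on the unit circle $\T$ or on $\T^r$.
\item For $Q$ on $\T$ or $\T^r$, put $L(Q)=\int\log(1+|Q|)\,dm$. Then $L$ is subadditive and $L(cQ)\leq\max(1,|c|)L(Q)$. For $n\in\Z$ and $E\subseteq\Z$, let
$$
\Delta(n,E)=\inf_P L(z^n-P),
$$
where $P$ runs over trigonometric polynomials with frequencies in $E$. Note that $\Delta(n+a,E+a)=\Delta(n,E)$.
\item When $r\in\N$ is fixed, $K=\{-1,0,1\}^r$ and $|\bk|^2=k_1^2+\dots+k_r^2$. For $J\subseteq\N$, we put $K_J=\{\bk\in K:\,|\bk|^2/2\in J\}$.
\item A subset of $\Z^r$ is \emph{generic} if its complement lies in finitely many hyperplanes $\{\ba:\,\mathbf m\cdot\ba=0\}$, $\mathbf m\in\Z^r\setminus\{0\}$.
\item In an ergodic system, $\calK$ denotes the Kronecker factor. Thus $\E(\cdot\,|\,\calK)$ is the projection onto the closed span of the eigenfunctions.
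\end{enumerate}

\section{Difference sets}

\subsection{Proof of Theorem \ref{thm:difference}}

Our subspaces are not closed under multiplication, so we cannot introduce the zeros one factor at a time. We consider instead the Gram determinants associated with all translates of $A$ at once. Stationarity makes these unknown determinants cancel on average. When $A=\Z$, the argument is essentially that of Shapiro and Shields. The averaging is analogous to the entropy argument for return-time sets in \cite{CW}.

\begin{proof}[Proof of Theorem \ref{thm:difference}]
By Furstenberg's correspondence principle \cite{Fu}, there are a probability preserving system $(X,\mu,T)$ and $C\subseteq X$ such that $\mu(C)=\delta$ and $\mu(C\cap T^{-n}C)=0$ for $n\notin A-A$. Fix $0<\eta<1$, and let $\chi=1$ on $C$ and $\chi=\eta$ elsewhere.

The sequence $u_n=(n+1)^{-\alpha}$ is log-convex. By Kaluza's theorem \cite{Ka}, the series
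$$
F(t)=1-\Big(\sum_{n\geq0}u_nt^n\Big)^{-1}=\sum_{l\geq1}c_lt^l
$$
has non-negative coefficients. We have $u_n=\sum_{l=1}^nc_lu_{n-l}$ for $n\geq1$, and $F(|\lambda|^2)=1-\|k^\alpha_\lambda\|_\alpha^{-2}$.

Suppose first that $\Lambda=\{\lambda_1,\dots,\lambda_N\}$, and let $\Pi$ be the right side of \eqref{eq:jensen}. Let $v_n$ be the column vector $(\lambda_j^n)_{j\leq N}$, let $D=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$, and set
$$
M(x)=\sum_{n\geq0}u_n\chi(T^nx)v_nv_n^*,\qquad M'(x)=\sum_{n\geq1}u_n\chi(T^nx)v_nv_n^*.
$$
The $\lambda_j$ are distinct and non-zero, so these matrices are bounded and positive definite, uniformly in $x$. The recursion for $u_n$ gives
\begin{equation}\label{eq:renewal}
M'(x)=\sum_{l\geq1}c_l\,D^lM(T^lx)(D^*)^l.
\end{equation}
For a positive definite matrix $M$, put
$$
p_j(M)=\min\{\xi^*M\xi:\;\xi_j=1,\ \xi_i=0\text{ for }i>j\}.
$$
This is the quotient of two consecutive leading principal minors, so $\det M=\prod_jp_j(M)$. Since $D$ is diagonal, \eqref{eq:renewal} implies
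$$
p_j(M'(x))\geq\sum_{l\geq1}c_l|\lambda_j|^{2l}\,p_j(M(T^lx)).
$$
Take logarithms, apply Jensen's inequality with the weights $c_l|\lambda_j|^{2l}/F(|\lambda_j|^2)$, and integrate. As $T$ preserves $\mu$, we get
$$
\int\log p_j(M')\,d\mu\geq\log F(|\lambda_j|^2)+\int\log p_j(M)\,d\mu.
$$
Now $\det M/\det M'=1+\chi\,v_0^*(M')^{-1}v_0\geq1$, so summation over $j$ yields
$$
\int_C\log\big(1+v_0^*M'(x)^{-1}v_0\big)\,d\mu(x)\leq\int_X\log\frac{\det M}{\det M'}\,d\mu\leq\delta\log\Pi.
$$
Hence there is $x\in C$ such that $1+v_0^*M'(x)^{-1}v_0\leq\Pi$ and $T^nx\notin C$ for all $n\in\N\setminus(A-A)$. Put $\xi=M'(x)^{-1}v_0$ and
$$
f(z)=1-\sum_{n\geq1}u_n\chi(T^nx)(v_n^*\xi)\,z^n.
$$
The vector of values of $f$ on $\Lambda$ is $v_0-M'(x)\xi=0$, and
$$
1+\sum_{n\geq1}\frac{|\wh f(n)|^2}{u_n\chi(T^nx)}=1+\xi^*M'(x)\xi\leq\Pi.
$$
Therefore $\|f\|_\alpha^2\leq\Pi$, and $|\wh f(n)|^2\leq\eta\Pi$ for $n\notin A-A$. A weak limit point of these functions as $\eta\to0$ has the required properties. For infinite $\Lambda$, we take another weak limit along an exhaustion by finite sets.

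For the last assertion, \eqref{eq:SS} implies $\sum_\Lambda\|k^\alpha_\lambda\|_\alpha^{-2}<\infty$. Multiplying $f$ by a power of $z$, we obtain a non-zero function with Taylor support in $\calN$ that vanishes on $\Lambda\setminus\{0\}$. Adjoining to $\Lambda$ a non-zero point where this function does not vanish gives a second, linearly independent one. A non-trivial combination of the two also vanishes at $0$.
\end{proof}

\subsection{The case of Bohr sets}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Let $U=\{n:\,n\theta\in O\}$ and $n_0\in U_+$. Choose an open neighbourhood $O_1$ of $0$ with $n_0\theta+O_1-O_1\subseteq O$. The set $A=\{n:\,n\theta\in O_1\}$ has $d^*(A)>0$, and $n_0+A-A\subseteq U$. We may take $n_0\geq1$. If $\Lambda$ satisfies \eqref{eq:B}, apply Theorem \ref{thm:difference} with $\alpha=0$ to $\Lambda\setminus\{0\}$. Then $z^{n_0}f$ vanishes on $\Lambda$ and has Taylor support in $U_+$. If \eqref{eq:B} fails, $\Lambda$ is a uniqueness set for all of $H^2$.
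\end{proof}

For $\alpha>0$ there are zero sets that violate the Shapiro--Shields condition, and our argument does not reach them.

\begin{problem}
Let $0<\alpha\leq1$ and let $U$ be a Bohr set. If $(\Lambda,U_+)$ is a uniqueness pair for $\calD_\alpha$, must $\Lambda$ be a uniqueness set for $\calD_\alpha$?
\end{problem}

\section{Sets that omit a part of every Bohr set}

\subsection{Examples}\label{subsec:examples}

The following sets satisfy the hypothesis of Theorem \ref{thm:converse}.

\begin{enumerate}[wide, labelindent=0pt, itemsep=6pt, topsep=6pt]
\item \textit{Sets without linear bias.} Suppose that, for some $c<1$, the sequence $(\one_\calN(n)-c)e^{int}$ has mean zero for every real $t$. Then $\one_\calN-c$ has mean zero against every almost periodic sequence. Testing against a non-zero, non-negative one supported in $U$ shows that $U_+\setminus\calN$ has positive lower density. By classical estimates of Gelfond and Weyl, this covers the integers with even binary digit sum and the sets $\{n:\,\operatorname{dist}(n^2\sqrt2,\Z)<b\}$, $b<1/2$. By the Wiener--Wintner theorem, it almost surely covers the set obtained by keeping each integer independently with probability $c$.

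\item \textit{Squarefree numbers.} The closure of $\Z\theta$ in $\R^d/\Z^d$ has finitely many components, so $p^2\Z\theta$ is dense in it for all large primes $p$. Hence each Bohr set contains a Bohr set consisting of multiples of some $p^2$.
\end{enumerate}

The proof of Theorem \ref{thm:converse} has four steps. We reduce it to an approximation problem for $L$. We then find finite configurations of frequencies that solve this problem, using Hermite polynomials. Next we locate these configurations in sets of return times, using the Host--Kra structure theorem. Finally, a Riesz product carries the conclusion back to $\calN$.

\subsection{From approximation to uniqueness}

\begin{lemma}\label{lem:reduction}
If $\Delta(n,\Z\setminus\calN)=0$ for every $n\in\calN$, then the conclusion of Theorem \ref{thm:converse} holds.
\end{lemma}

\begin{proof}
Fix $n\in\calN$ and $0<\eps<1$. Choose $Q=z^n-P$, where $P$ has no frequencies in $\calN$, with $L(Q)<\eps^2$. Then $u=\log(1+|Q|/\eps)$ satisfies $0<\int u\,dm<\eps$, and the outer function
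$$
\phi(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,u(\zeta)\,dm(\zeta)\Big)
$$
satisfies $|\phi Q|\leq\eps$ on $\T$. For $t\in\calR$, choose finite sets $Z_t\subseteq\T$ such that $(1-t)\sum_{\zeta\in Z_t}\delta_\zeta\to u\,dm$ weak-$*$ as $t\to1$. The Blaschke product with zero set $tZ_t$ is
$$
B_t(z)=\prod_{\zeta\in Z_t}\Big(1-(1-t)\frac{\zeta+z}{\zeta-tz}\Big),
$$
so $B_t\to\phi$ locally uniformly in $\D$. For $g\in H^1$, the integral $\int(B_t-\phi)g\overline Q\,dm$ involves only a fixed finite number of Taylor coefficients of $B_t-\phi$ and of $g$. We can therefore fix $t\in\calR$ such that $(1-t)|Z_t|<\eps$ and this integral has modulus at most $\eps\|g\|_{H^1}$ for all $g$.

If $f\in H^1$ has Taylor support in $\calN$ and vanishes on $tZ_t$, then $f=B_tg$ with $\|g\|_{H^1}=\|f\|_{H^1}$, and
$$
|\wh f(n)|=\Big|\int f\overline Q\,dm\Big|\leq\Big|\int\phi g\overline Q\,dm\Big|+\eps\|g\|_{H^1}\leq2\eps\|f\|_{H^1}.
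$$
Let $\Lambda$ be the union of the sets $tZ_t$ obtained from the pairs $(n,\eps)=(n_i,2^{-i})$, where $(n_i)_{i\geq1}$ lists every element of $\calN$ infinitely often.
\end{proof}

\subsection{Approximation by frequencies of prescribed length}

We use the following observation twice. If $\Phi$ is real and continuous on $\T^r$ and $\int\Phi\,dm<c$, then
\begin{equation}\label{eq:generic}
\int_\T\Phi(z^{a_1},\dots,z^{a_r})\,dm(z)<c\quad\text{for all $\ba$ in a generic set.}
\end{equation}
To see this, approximate $\Phi$ uniformly by a trigonometric polynomial.

\begin{lemma}\label{lem:hermite}
Let $0<\kappa<1$ and $\eps>0$. For every sufficiently large $R\in\N$, there are $r\geq2R$ and a generic set $\Omega\subseteq\Z^r$ such that
$$
\Delta\big(0,\{\bk\cdot\ba:\,\bk\in K_J\}\big)<\eps
$$
whenever $\ba\in\Omega$, $J\subseteq\{1,\dots,R\}$ and $|J|\geq\kappa R$.
\end{lemma}

\begin{proof}
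Let $\gamma$ be the standard Gaussian measure on $\R$, and define the Hermite polynomials by $e^{tx-t^2/2}=\sum_l\He_l(x)t^l/l!$. The function
$$
h(w,x)=\sum_{l\geq0}w(w-1)\cdots(w-l+1)\frac{(-2x^2)^l}{(2l)!}
$$
is entire in $w$, and $h(j,x)=\He_{2j}(x)/\He_{2j}(0)$ for $j\in\Z_+$. Since $(2R+l)^l\leq(4R)^l+(2l)^l$ and $(2l)!\geq l!\,l^l$, for $|w|=2R$ and real $x$ we have
$$
|h(w,x)|\leq e^{\sqrt{8R}\,|x|}+e^{4x^2}\leq2e^{\kappa R/2+4x^2/\kappa}.
$$
The function $b(w)=\prod_{j\in J}2R(w-j)/(4R^2-jw)$ is unimodular on $|w|=2R$, and $|b(0)|\leq2^{-\kappa R}$. By the residue theorem, there are constants $\beta_j$ such that
$$
g_J(x):=\frac{b(0)}{2\pi i}\int_{|w|=2R}\frac{h(w,x)}{w\,b(w)}\,dw=1+\sum_{j\in J}\beta_j\He_{2j}(x).
$$
Moreover, $|g_J(x)|\leq2(\sqrt e/2)^{\kappa R}e^{4x^2/\kappa}$. As $\sqrt e<2$, dominated convergence shows that for large $R$, and all admissible $J$,
\begin{equation}\label{eq:gauss}
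\int\log(1+|g_J|)\,d\gamma<\eps.
\end{equation}

Fix such an $R$. We pass to $\T^r$ by the classical limit theorem for symmetric polynomials. Let $e_l$ be the elementary symmetric polynomials, and $s_l$ the power sums, of the independent variables $(z_i+\overline z_i)/\sqrt{2r}$, $1\leq i\leq r$. As $r\to\infty$, the law of $s_1$ tends to $\gamma$, $s_2\to1$ in probability, and $s_l\to0$ uniformly for $l\geq3$. The formal identity
$$
\sum_{l\geq0}e_lt^l=\exp\Big(\sum_{l\geq1}(-1)^{l-1}s_lt^l/l\Big)
$$
shows that $(l!\,e_l)_{l\leq2R}$ converges in law to $(\He_l)_{l\leq2R}$ under $\gamma$. Also, $\|l!\,e_l\|_{L^2}^2\leq l!$, which gives uniform integrability. By \eqref{eq:gauss}, for large $r$ each of the finitely many functions
$$
Q_J=1+\sum_{j\in J}\beta_j(2j)!\,e_{2j}
$$
satisfies $L(Q_J)<\eps$. The frequencies of $Q_J-1$ lie in $K_J$. It remains to apply \eqref{eq:generic} to the functions $\log(1+|Q_J|)$.
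\end{proof}

\subsection{A recurrence theorem}

In this subsection, $T$ is a homeomorphism of a compact metric space $X$, $\mu$ is an ergodic invariant probability measure, and $V\subseteq X$ is a Borel set. We put
$$
\rho=\E(\one_V\,|\,\calK),\qquad E_x=\{n\in\Z:\;T^nx\in V\}.
$$

\begin{proposition}\label{prop:recurrence}
Suppose that $\mu(W)>0$ and $\rho\geq2\kappa>0$ on $W$. Let $R>(\kappa\mu(W))^{-2}$ and $r\geq2R$ be integers, and let $\Omega\subseteq\Z^r$ be generic. Then there are $\ba\in\Omega$ and $J\subseteq\{1,\dots,R\}$, with $|J|\geq\kappa R$, such that
$$
\mu\Big(W\cap\bigcap_{\bk\in K_J}T^{-\bk\cdot\ba}V\Big)>0.
$$
\end{proposition}

It matters that $W$ may be disjoint from $V$, and that $R$ depends only on $\kappa$ and $\mu(W)$. The proof uses four known facts. Recall that a nilmanifold is the quotient of a nilpotent Lie group by a discrete cocompact subgroup, and that a nilsystem is a translation on a nilmanifold with its Haar measure.

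\begin{enumerate}[label=(N\arabic*), itemsep=4pt]
\item For each $r$, there is a factor $\calZ$ of $X$, generated by an increasing sequence of factors isomorphic to ergodic nilsystems, with the following property. If the functions $\phi_\bk$ are bounded and $\E(\phi_\bk\,|\,\calZ)=0$ for at least one $\bk\in K\setminus\{0\}$, then
$$
N^{-r}\sum_{\ba\in\{1,\dots,N\}^r}\ \prod_{\bk\in K\setminus\{0\}}\phi_\bk\circ T^{\bk\cdot\ba}\to0\quad\text{in }L^2(\mu).
$$
This is the structure theorem of Host and Kra \cite{HK}, combined with \cite{L2}.

\item An ergodic nilsystem can be written as $y\mapsto\tau y$ on $Y=G/\Gamma$, where $G$ is generated by $\tau$ and the identity component. Put $G_0=G_1=G$ and $G_{j+1}=[G,G_j]$. For $j\geq2$, the group $G_j$ is then closed and connected, and $\Gamma\cap G_j$ is cocompact in it. The Kronecker factor of $Y$ is $G/G_2\Gamma$. See \cite[Section 4]{BHK} and \cite{HKbook}.

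\item Let $H/\Gamma'$ be a nilmanifold, where $H$ is generated by its identity component and finitely many commuting elements. If the joint action of these elements on $H/[H,H]\Gamma'$ is ergodic, then their joint action on $H/\Gamma'$ is uniquely ergodic. See \cite[Section 2]{L1} and \cite[Section 4]{BHK}.

\item For $G$ as in (N2), consider the maps $p:\Z^r\to G$ of the form
$$
p(\bk)=\prod_{\bi\in\Z_+^r}g_\bi^{\binom{\bk}{\bi}},\qquad g_\bi\in G_{i_1+\dots+i_r},\qquad\binom{\bk}{\bi}=\prod_l\binom{k_l}{i_l},
$$
with the factors in a fixed order of increasing degree. They form a nilpotent Lie group $\calP$ under pointwise multiplication, with the $g_\bi$ as coordinates. A map takes values in a subgroup of $G$ exactly when all its coordinates lie in that subgroup. The $\Gamma$-valued maps form a discrete cocompact subgroup $\calP_\Gamma$. See \cite[Section 6]{GT} and \cite{HKbook}.
\end{enumerate}

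The next lemma is a form of the known description of the orbit of the diagonal \cite{Zi,BHK,L3}. We include a proof of the version we need. Let $m_Y$ be the Haar measure of $Y$.

\begin{lemma}\label{lem:diagonal}
Let $Y$ be as in \textup{(N2)}. Choose $y$ according to $m_Y$ and, independently, $\ba$ uniformly in $\{1,\dots,N\}^r$. As $N\to\infty$, the law of $(\tau^{\bk\cdot\ba}y)_{\bk\in K}$ converges to the image $\Sigma_Y$ of the Haar measure of $\calP/\calP_\Gamma$ under $p\calP_\Gamma\mapsto(p(\bk)\Gamma)_{\bk\in K}$.
\end{lemma}

\begin{proof}
For $j\geq2$, let $\calP_j$ consist of the $G_j$-valued maps in $\calP$. If $g_1,\dots,g_j\in G$ and $\ell_1,\dots,\ell_j$ are affine forms on $\Z^r$ with integer coefficients, then the iterated commutators satisfy
$$
[g_1^{\ell_1},\dots,g_j^{\ell_j}]\equiv[g_1,\dots,g_j]^{\ell_1\cdots\ell_j}\pmod{G_{j+1}}.
$$
So, modulo $G_{j+1}$, the group $[\calP,\calP]$ contains $g^q$ for every $g\in G_j$ and every polynomial $q$ of degree at most $j$ with integer coefficients. The connected abelian Lie group $G_j/G_{j+1}$ is divisible, so we may also take $q=\binom{\bk}{\bi}$ of degree at most $j$. Thus $\calP_j\subseteq[\calP,\calP]\calP_{j+1}$ for all $j\geq2$, and hence $[\calP,\calP]=\calP_2$.

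The coordinates of degree at most one identify $\calP/\calP_2$ with $(G/G_2)^{r+1}$. Since $\calP_2$ is connected, $\calP$ is generated by its identity component and the commuting maps $\tau,\tau^{k_1},\dots,\tau^{k_r}$. Each of these rotates one coordinate of $\calP/\calP_2\calP_\Gamma=(G/G_2\Gamma)^{r+1}$ ergodically. By (N3), their joint action on $\calP/\calP_\Gamma$ is uniquely ergodic.

Embed $Y$ in $\calP/\calP_\Gamma$ by the constant maps, and average the translates of $m_Y$ by the maps $\bk\mapsto\tau^{\bk\cdot\ba}$. Every weak-$*$ limit point of these averages is invariant under the joint action, so it is the Haar measure.
\end{proof}

The idea is now to use the configurations $(h^{|\bk|^2}y)_{\bk\in K}$ with $h\in G_2$. They depend only on the length of $\bk$, and they spread out over the fibres of the Kronecker factor. They may form a $\Sigma_Y$-null set, so we have to perturb them.

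\begin{proof}[Proof of Proposition \ref{prop:recurrence}]
Suppose that the conclusion fails. Let $\Sigma$ be a weak-$*$ limit point, as $N\to\infty$, of the laws of $(T^{\bk\cdot\ba}x)_{\bk\in K}$, where $x$ has law $\mu$ and $\ba$ is independent and uniform in $\{1,\dots,N\}^r$. All these laws have every marginal equal to $\mu$. Hence the convergence extends to products of bounded Borel functions of single coordinates. For a set $S$ and $\bx=(x_\bk)_{\bk\in K}$, write
$$
D_S(\bx)=\frac1R\sum_{j=1}^R\ \prod_{\bk\in K,\ |\bk|^2=2j}\one_S(x_\bk).
$$

\emph{Step 1: reduction to a nilsystem.} Generic sets have density one, so our assumption gives
$$
\int\one_W(x_0)\prod_{\bk\in K_J}\one_V(x_\bk)\,d\Sigma=0
$$
for all $J\subseteq\{1,\dots,R\}$ with $|J|\geq\kappa R$. By (N1), we may replace $\one_V$ here by $\E(\one_V\,|\,\calZ)$, and hence by the indicator of $V'=\{\E(\one_V\,|\,\calZ)>0\}$. Since $V\subseteq V'$ up to a null set, $\rho'=\E(\one_{V'}\,|\,\calK)$ satisfies $\rho'\geq\rho$. Consequently,
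\begin{equation}\label{eq:gap}
\rho'(x_0)-D_{V'}(\bx)\geq\kappa\quad\text{for $\Sigma$-almost every $\bx$ with $x_0\in W$.}
\end{equation}
Let $\eta>0$. Choose a factor map $\pi$ onto a nilsystem $Y=G/\Gamma$ as in (N2), and $V''\subseteq Y$ with $\mu(V'\triangle\pi^{-1}V'')<\eta$. Let $\rho''$ be the conditional expectation of $\one_{V''}$ on $G/G_2\Gamma$. Composition with $\pi$ intertwines the projections onto the point spectrum, so $\|\rho'-\rho''\circ\pi\|_{L^1}<\eta$.

\emph{Step 2: choice of $h$.} The fibres of $Y\to G/G_2\Gamma$ are the orbits $G_2y$, which are nilmanifolds of the connected group $G_2$. By (N3), for each $y$ and almost every $h_0\in G_2$, all non-zero powers of $h_0$ are uniquely ergodic on $G_2y$. By Fubini's theorem, some $h_0$ has this property for almost every $y$. The function $\psi=\one_{V''}-\rho''$ has mean zero on the fibres, so the mean ergodic theorem gives
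$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big\|\frac1R\sum_{j=1}^R\psi\circ h_0^{2jn}\Big\|_{L^2}^2=\frac{\|\psi\|_{L^2}^2}{R}\leq\frac1{4R}.
$$
Thus some power $h$ of $h_0$ satisfies
\begin{equation}\label{eq:h}
\int_Y\Big|\frac1R\sum_{j=1}^R\one_{V''}(h^{2j}y)-\rho''(y)\Big|\,dm_Y(y)<R^{-1/2}.
\end{equation}

\emph{Step 3: perturbation.} For $p\in\calP$, let
$$
I(p)=\int_Y\big|D_{V''}\big((p(\bk)y)_{\bk\in K}\big)-\rho''(p(0)y)\big|\,dm_Y(y).
$$
Translation by $G$ is strongly continuous on $L^1(Y)$, so $I$ is continuous. The map $p_0(\bk)=h^{|\bk|^2}$ belongs to $\calP$ because $h\in G_2$, and \eqref{eq:h} says that $I(p_0)<R^{-1/2}$. Choose $p$ according to normalized Haar measure on a relatively compact neighbourhood of $p_0$ where $I<R^{-1/2}$, and choose $y$ independently according to $m_Y$. Let $\sigma_Y$ be the law of $(p(\bk)y)_{\bk\in K}$. Every marginal of $\sigma_Y$ is $m_Y$, and
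\begin{equation}\label{eq:sigmaY}
\int|D_{V''}(\by)-\rho''(y_0)|\,d\sigma_Y(\by)<R^{-1/2}.
\end{equation}
For each fixed $y=g\Gamma$, the law of $pg\calP_\Gamma$ is absolutely continuous on $\calP/\calP_\Gamma$. Therefore $d\sigma_Y=w\,d\Sigma_Y$ for some $w\in L^1(\Sigma_Y)$.

\emph{Step 4: return to $X$.} Let $\pi$ act on $X^K$ coordinatewise. For bounded $\phi$ on $X$ and $\bk\in K$, we claim that
$$
\int\phi(x_\bk)\Psi(\pi\bx)\,d\Sigma(\bx)=\int\E(\phi\,|\,Y)(y_\bk)\Psi(\by)\,d\Sigma_Y(\by),\qquad\Psi\in L^1(\Sigma_Y).
$$
If $\Psi$ is a product of bounded functions of single coordinates, the corresponding identity holds for each fixed $\ba$, and we pass to the limit using Lemma \ref{lem:diagonal}. Taking $\phi=1$ shows that $\pi$ maps $\Sigma$ to $\Sigma_Y$, and the general case follows by density.

Applying this with $\Psi=w$, we see that $d\sigma=(w\circ\pi)\,d\Sigma$ projects to $\sigma_Y$ and has every marginal equal to $\mu$. Since $\sigma\ll\Sigma$, \eqref{eq:gap} and \eqref{eq:sigmaY} give
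$$
\kappa\mu(W)\leq\int|D_{V'}(\bx)-\rho'(x_0)|\,d\sigma(\bx)\leq R^{-1/2}+(3^r+1)\eta.
$$
For small $\eta$, this contradicts the choice of $R$.
\end{proof}

\begin{corollary}\label{cor:ergodic}
For almost every $x$ with $\rho(x)>0$, we have $\Delta(0,E_x)=0$.
\end{corollary}

\begin{proof}
Otherwise $W=\{x:\,\rho(x)\geq2\kappa,\ \Delta(0,E_x)\geq\eps\}$ has positive measure for some $\kappa,\eps>0$. Take $R>(\kappa\mu(W))^{-2}$, $r$ and $\Omega$ as in Lemma \ref{lem:hermite}. Proposition \ref{prop:recurrence} provides $x\in W$, $\ba\in\Omega$ and $J\subseteq\{1,\dots,R\}$ with $|J|\geq\kappa R$, such that $\bk\cdot\ba\in E_x$ for all $\bk\in K_J$. Then $\Delta(0,E_x)<\eps$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

We first transfer Corollary \ref{cor:ergodic} to an individual set of integers. A \emph{Bohr neighbourhood} will mean a Bohr set containing $0$.

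\begin{lemma}\label{lem:transfer}
Let $E\subseteq\Z$ satisfy $d^*(E\cap U_+)>0$ for all Bohr neighbourhoods $U$. For each such $U$ and each $M\in\N$, there is a Bohr neighbourhood $U'$ with the following property. If $F\subseteq U'$, $|F|\leq M$ and $\eps>0$, then there are arbitrarily large $a\in U$ such that $\Delta(a+b,E)<\eps$ for all $b\in F$.
\end{lemma}

\begin{proof}
Write $U=\{n:\,n\theta\in O\}$, and choose an open set $O_0\ni0$ with $\overline{O_0}\subseteq O$. On $X=\{0,1\}^\Z\times\R^d/\Z^d$, put
$$
T(\omega,t)=(\omega(\cdot+1),t+\theta),\qquad V=\{\omega(0)=1\},\qquad x^*=(\one_E,0).
$$
Let $X_0$ be the set of limit points of $T^nx^*$ as $n\to+\infty$. There are arbitrarily long intervals in $\Z_+$ on which $\{n\in E:\,n\theta\in O_0\}$ has density bounded below. Averaging the point masses at $T^nx^*$ over these intervals, we obtain in the limit an invariant probability measure on $X_0$ that charges the closed set $V\cap\{t\in\overline{O_0}\}$. Let $\mu$ be an ergodic component with the same properties.

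Since $\rho>0$ almost everywhere on $V$, the set $C=\{\rho>0\}\cap\{t\in\overline{O_0}\}$ has positive measure. It is $\calK$-measurable, because the characters of $t$ are eigenfunctions. Hence $n\mapsto\mu(C\setminus T^{-n}C)$ is almost periodic. It vanishes at $0$, so it is less than $\mu(C)/M$ on some Bohr neighbourhood $U'$.

For $F$ as in the statement, $C\cap\bigcap_{b\in F}T^{-b}C$ has positive measure. By Corollary \ref{cor:ergodic}, it contains a point $x\in X_0$ with $\Delta(b,E_x)=\Delta(0,E_{T^bx})=0$ for all $b\in F$. Thus $X_0$ meets the set
$$
\{x=(\omega,t):\;t\in O,\ \Delta(b,E_x)<\eps\text{ for all }b\in F\}.
$$
This set is open, since each inequality is witnessed by finitely many frequencies. It therefore contains $T^ax^*$ for arbitrarily large $a$. As $E_{T^ax^*}=E-a$, the lemma follows.
\end{proof}

The last step uses the smallness of Riesz products in $L^p$ for $p<1$. This is a familiar device in completeness problems for gap systems; compare \cite{Sh,KO,Al}.

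\begin{proof}[Proof of Theorem \ref{thm:converse}]
Fix $n\in\calN$ and put $E=(\Z\setminus\calN)-n$. By Lemma \ref{lem:reduction}, it is enough to show that $\Delta(0,E)=0$. The set $E$ satisfies the hypothesis of Lemma \ref{lem:transfer}, and it contains every integer below $-n$.

Fix $r\in\N$, and define Bohr neighbourhoods $U_r\supseteq\dots\supseteq U_1$ as follows. Start with $U_r=\Z$. Given $U_i$, let $U_i'$ be provided by Lemma \ref{lem:transfer} with $M=3^r$. If $i>1$, choose $U_{i-1}\subseteq U_i$ so that every sum of at most $r$ elements of $U_{i-1}\cup(-U_{i-1})$ lies in $U_i'$.

We now choose $a_i\in U_i$ in the opposite order. Once $a_1,\dots,a_{i-1}$ are fixed, the set
$$
F_i=\Big\{\sum_{l<i}k_la_l:\;k_l\in\{-1,0,1\}\Big\}
$$
lies in $U_i'$. So there are arbitrarily large $a_i\in U_i$ with $\Delta(a_i+b,E)<3^{-r}/r$ for all $b\in F_i$. By taking each $a_i$ large enough, we ensure that $-a_i+F_i\subseteq E$, and that $\ba$ belongs to any generic set prescribed in advance. Considering the last non-zero coordinate of $\bk$, we obtain
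$$
\Delta(\bk\cdot\ba,E)<3^{-r}/r,\qquad\bk\in K\setminus\{0\}.
$$
Let
$$
Q(z)=\prod_{i=1}^r(1+\operatorname{Re}z^{a_i})=1+\sum_{\bk\in K\setminus\{0\}}2^{-|\bk|^2}z^{\bk\cdot\ba}.
$$
Since $\int(1+\operatorname{Re}z)^{1/2}dm=2\sqrt2/\pi<0.91$, by \eqref{eq:generic} we can arrange that $L(Q)\leq\int Q^{1/2}dm<0.91^r$. Hence
$$
\Delta(0,E)\leq L(Q)+\sum_{\bk\in K\setminus\{0\}}\Delta(\bk\cdot\ba,E)\leq0.91^r+1/r.
$$
Letting $r\to\infty$ proves the theorem, and with it Theorem \ref{thm:main}(b).
\end{proof}

For sets of density zero, \eqref{eq:SS} is stronger than \eqref{eq:B}, and the following question remains.

\begin{problem}
Is there an infinite set $\calN$ of density zero such that no $\Lambda$ satisfying \eqref{eq:SS} with $\alpha=0$ forms a uniqueness pair with $\calN$ for $H^2$?
\end{problem}

\section{The exceptional set}

\subsection{Proof of Corollary \ref{cor:iff}}

By Theorem \ref{thm:main}, it suffices to show in each case that, for all Bohr sets $U$, the set $U_+\setminus\calN$ is empty or has positive upper Banach density.

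Suppose that $\calN$ is uniformly recurrent. The pair formed by a uniformly recurrent point and a point of a torus rotation is uniformly recurrent in the product system \cite[Theorem 9.11]{Fu}. The set $U_+\setminus\calN$ records the visits of such a pair to an open set. So it is empty or has bounded gaps.

In the random case, write $\calN=\{n\geq0:\,T^nx\notin V\}$, where $x$ is a random point of an ergodic system. Let $\pi$ be the map onto the Kronecker factor, realized as a rotation of a compact abelian group $Z$, and regard $\rho=\E(\one_V\,|\,\calK)$ as a function on $Z$. An almost periodic sequence $\psi$ extends continuously to the Bohr compactification of $\Z$, of which $Z$ is a quotient. Let $\widetilde\psi\in C(Z)$ be its average over the fibres of this quotient. The Wiener--Wintner theorem shows that, for almost every $x$,
$$
\lim_{N\to\infty}\frac1N\sum_{n<N}\one_V(T^nx)\psi(n)=\int_Z\rho(\pi(x)+s)\,\widetilde\psi(s)\,ds
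$$
simultaneously for all characters $\psi$, and hence for all almost periodic $\psi$. If $\psi\geq0$ and $\psi(0)>0$, then $\widetilde\psi(0)>0$. For almost every $x\in V$, the point $\pi(x)$ lies in the support of $\rho\,ds$, so the limit is positive for all such $\psi$. Now apply this at each $T^nx$ with $n\in U_+\setminus\calN$, taking $\psi$ supported in $U-n$. \qed

\subsection{Necessity of the exceptional set in Theorem \ref{thm:main}}\label{subsec:necessity}

The first example shows that the converse of (b) fails, and the second that the converse of (a) fails.

\begin{example}
Let $(n_j)$ list every element of $\Z_+$ infinitely often, and remove from $\Z_+$ the progressions $\{n_j+lq_j:\,1\leq l\leq j\}$. If $q_j>n_j$ grows fast enough, the remaining set $\calN$ satisfies $d^*(\Z_+\setminus\calN)=0$. The Fej\'er kernels $\Phi_j$ of degree $j$ have mean $1$, and $L(\Phi_j)\to0$. The polynomials $z^{n_j}\Phi_j(z^{q_j})$ therefore show that $\Delta(n,\Z\setminus\calN)=0$ for all $n\in\calN$. By Lemma \ref{lem:reduction}, $\calN$ is not a Blaschke spectrum.
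\end{example}

\begin{example}
There is a $\Lambda(4)$-set $E\subseteq\N$ that meets every Bohr set \cite{LQR}. Thus $\calN=\Z_+\setminus E$ contains no set $U_+$. We claim that $\calN$ is a Blaschke spectrum.

Choose an infinite Hadamard lacunary set $E_1\subseteq\calN$, and let $P$ be the orthogonal projection onto the closed span $H$ of $\{z^n:\,n\in E\cup E_1\}$. Then $\|g\|_{L^4}\leq C\|g\|_{L^2}$ on $H$ for some $C$. Let $\Lambda$ satisfy \eqref{eq:B}. After finitely many points are removed, its normalized Blaschke product $B$ satisfies $\|1-B\|_{L^2}=(2-2B(0))^{1/2}<C^{-2}$. By H\"older's inequality, $g\mapsto P((1-B)g)$ has norm less than $1$ on $H$, so $g\mapsto P(Bg)$ is invertible. For each $n\in E_1$, choose $g_n\in H$ with $P(Bg_n)=z^n$. The functions $Bg_n$ are linearly independent and have Taylor support in $\calN$. Some non-trivial combination of them also vanishes at the points that were removed.
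\end{example}

\end{document}
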